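\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The near field refractor with an extended source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the near field refractor problem when the source is a small luminous disc in $\R^n$, $n\geq 3$. Every smooth positive irradiance that requires less energy than the source supplies is produced exactly by a single $C^1$ surface, provided the radius $\varepsilon$ of the disc is small enough. For a uniform disc, the largest contrast attainable at spatial frequency $\xi$ is of exact order $(1+\varepsilon|\xi|)^{-n/2}$. Exact solvability holds if and only if the brightness of the disc does not vanish to infinite order at its rim.
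\end{abstract}

\maketitle

\section{Introduction}

We prove in this paper that one refracting surface can produce an exactly prescribed illumination from a source of positive size, and we determine how much detail such a surface can resolve. Guti\'errez and Huang \cite{GH} solved the near field refractor problem when all the light comes from one point. Each point of the surface then receives one ray, and the problem is an equation of Monge-Amp\`ere type. When the source has positive size, each point of the surface acts as a pinhole and throws on the screen a small image of the source, which we call a spot. The irradiance is a superposition of overlapping spots whose sizes and shapes depend on the unknown surface. The problem is therefore nonlocal, and there is no ray map.

The setting is the following. The source is a disc of radius $\varepsilon$ centered at the origin of $\R^n$, $n\geq3$, and it lies in the denser of two homogeneous media. It emits with a smooth angular intensity $f$, and $F=\int_\Omega f$ is the energy available in the aperture $\Omega\subset S^{n-1}$. The brightness across the disc is a smooth radial function vanishing to order $\nu\in\{0,1,\dots,\infty\}$ at the rim. A uniform Lambertian disc has $\nu=0$. The screen is a hypersurface parameterized over a domain $D\subset\R^{n-1}$. We look for an interface $\{\rho(x)x:x\in\Omega\}$, passing through a given point close to the source, whose irradiance on the screen is a given function $g$. Our results are these.
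\begin{enumerate}
\item[(I)] If $\nu<\infty$, then every smooth positive $g$ with $\int_{\overline D} g<F$ is produced exactly, for all small $\varepsilon$, by a surface with $\rho\in C^1(\Omega)$. No convexity or curvature condition is imposed on the aperture or the screen. The irradiance may depend on $\varepsilon$, and may have features of size a large constant times $\varepsilon$ (Theorem \ref{thm:existence}).
\item[(II)] For such a $g$, the supremum of the amplitudes $A$ for which $g+A\cos(\xi\cdot y)$ can be produced is comparable to
\[
(1+\varepsilon|\xi|)^{-n/2-\nu},
\]
uniformly in $\xi$ and in small $\varepsilon$. The upper bound holds even for Lipschitz refractors (Theorem \ref{thm:contrast}).
\item[(III)] If $\nu=\infty$, then a generic smooth $g$ is not produced by any refractor, however small the source is (Theorem \ref{thm:dichotomy}).
\end{enumerate}
The energy $F-\int g$, which can be as small as we please, misses the screen. Some loss is unavoidable, see Remark \ref{rmk:loss}. Our surfaces are built by superposing oscillations, and we do not claim that they are $C^2$.

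The method has two parts. The first replaces the normal to the surface by a probability distribution of normals, which makes the problem linear, and recovers from it a $C^1$ surface with nearly the same irradiance in a strong norm. The second is a deconvolution. The Fourier transform of one spot has zeros, but along a suitable curve on the surface the spots change size, and together they lose no frequency. To remove the error left by the first part, we reserve a sequence of thin strips of the aperture and let each strip correct the error of the preceding ones. The bulk of the light is directed by the point source solution of \cite{GH}.

The rigorous theory of near field design has been developed for point sources and parallel beams. Existence for reflectors is due to Kochengin and Oliker \cite{KO}, and regularity was studied in \cite{KW,KS,GT}. These problems belong to the class of generated Jacobian equations \cite{Tr,GK}. For extended sources, planar problems can be treated by following edge rays \cite{RW}. In three dimensions there is a large literature based on optimization and numerical deblurring, for example \cite{FCR,WM,BB,We,HK}, and the description of the irradiance by pinhole images comes from there. Limits on resolution are discussed in \cite{Zw}. We know of no earlier theorem giving exact solvability with one surface and an extended source for $n\geq3$, or the sharp contrast. Three ideas that we use are classical. Section \ref{sec:abstract} combines gradient Young measures \cite{KP} with an iteration in the manner of Nash \cite{Na}. Deconvolution with discs of different radii goes back, for constant coefficients, to Berenstein, Taylor and Yger \cite{BTY}. Statement (III) is a nonlinear counterpart of Ehrenpreis's theorem that convolution with a test function is not onto $C^\infty$ \cite{Eh}.

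The paper is organized as follows. Section \ref{sec:abstract} contains the abstract construction of $C^1$ surfaces. In Section \ref{sec:snell} we describe the spots by means of the Snell law, and in Section \ref{sec:deconv} we carry out the deconvolution. The refractor problem is formulated and solved in Section \ref{sec:existence}. Section \ref{sec:limits} shows that the results are sharp.

\section{Oscillating gradients and measure equations}\label{sec:abstract}

We set $d=n-1$ and $T_x=x^\perp$ for $x\in S^{n-1}$, and $\nabla$ denotes the gradient on the sphere. The first lemma is a version of a standard fact on gradient Young measures, cf.\ \cite{KP}.

\begin{lemma}\label{lm:young}
Let $U\subset S^{n-1}$ be open and $b\in C^\infty(S^{n-1})$. Let $H(x,u,p)$ be a continuous function with values in a separable Banach space, defined for $x\in\overline U$, $u$ near $b(x)$ and $p\in T_x$. Let $p_0$ be a continuous tangent field, $\ell>0$, and let $\pi_x$ be a measurable family of probability measures on $T_x$ with barycenter $\nabla b(x)$ and support in $\{|p-p_0(x)|\leq\ell\}$. Then for each $\delta>0$ there is $\phi\in C_c^\infty(U)$ such that $|\phi|\leq\delta$, $|\nabla(b+\phi)-p_0|\leq\ell+\delta$ in $U$, and
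\[
\left\|\int_UH(x,b+\phi,\nabla(b+\phi))\,dx-\int_U\!\int H(x,b(x),p)\,d\pi_x(p)\,dx\right\|\leq\delta .
\]
\end{lemma}

\begin{proof}
Let $\pi=\sum t_i\delta_{p_i}$ be a finitely supported probability measure on $\R^d$ with barycenter $\bar p$, let $O\subset\R^d$ be bounded and open, and $\delta'>0$. We claim that there is $\phi\in C^\infty_c(O)$ such that $\bar p+\nabla\phi$ stays within $\delta'$ of the convex hull of the $p_i$, and equals $p_i$ on an open set of measure at least $(t_i-\delta')|O|$.

For two atoms take $\phi(z)=k^{-1}\chi(z)\,\Sigma(k\,z\cdot(p_1-p_2))$ with $k$ large. Here $0\leq\chi\leq1$ is a cutoff equal to one on most of $O$, and $\Sigma$ is smooth and periodic with $-t_1\leq\Sigma'\leq t_2$, the extreme values being taken on intervals that fill most of a period. For more atoms, apply this to $p_1$ and the barycenter $p'$ of the other atoms, and use induction in the open set where the gradient is $p'$. The claim follows.

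Let $h(x)=\int H(x,b(x),p)\,d\pi_x(p)$, and let $\bar x$ be a Lebesgue point of $h$. We approximate $\pi_{\bar x}$ weakly by finitely supported measures with the same barycenter and with support in the same ball. The claim then gives a test function $\phi_{\bar x}$ on the unit ball of $T_{\bar x}$ such that $|\nabla b(\bar x)+\nabla\phi_{\bar x}-p_0(\bar x)|\leq \ell+\delta'$ and the mean of $H(\bar x,b(\bar x),\nabla b(\bar x)+\nabla\phi_{\bar x})$ is within $\delta'$ of $h(\bar x)$. On the cap with center $\bar x$ and radius $r$ put $\phi(\exp_{\bar x}(rz))=r\phi_{\bar x}(z)$. Then $\phi=O(r)$ and $\nabla(b+\phi)=\nabla b(\bar x)+\nabla\phi_{\bar x}(z)+O(r)$. So for all small $r$ the pointwise bounds hold in the cap, and the means of $H(x,b+\phi,\nabla(b+\phi))$ and of $h$ over it differ by at most $2\delta'$. By Vitali's theorem, finitely many disjoint such caps contained in $U$ cover all of $U$ but a set of measure $\delta'$. We set $\phi=0$ outside them. Since $H$ is bounded on the relevant set, the lemma follows for small $\delta'$.
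\end{proof}

Now let $\Omega\subset S^{n-1}$ be open, let $D_1\subset\R^d$ be a bounded open set with smooth boundary, and fix an integer $N$ and numbers $0<R<R_1<\bar R$. Suppose that for $x\in\overline\Omega$, $u\in[u_-,u_+]$ and $p\in T_x$ we are given a finite measure $S(x,u,p)$ on $D_1$ such that:
\begin{enumerate}
\item[(A1)] $S=0$ for $|p|>R$, and $\langle S(x,u,p),\chi\rangle$ is continuous in $(x,u,p)$ for each $\chi\in C_c(D_1)$;
\item[(A2)] for each smooth function $\varrho$ on $\R^n$, the measure
\[
S[x,u,\varrho]=\int_{T_x}S(x,u,p)\varrho(p)\,dp
\]
has a density in $C^N(\overline D_1)$ that depends continuously on $(x,u)$ and has norm at most $C\|\varrho\|_{C^N(T_x)}$.
\end{enumerate}
Clearly $S[x,u,\varrho]$ depends only on the restriction of $\varrho$ to $T_x$. The measures $S(x,u,p)$ themselves may be singular.

\begin{theorem}\label{thm:abstract}
Assume (A1) and (A2). Let $b:S^{n-1}\to(u_-,u_+)$ be smooth with $|\nabla b|\leq R_1$, and let $U\subset\Omega$ be open. Let $\pi_x$, $x\in U$, be a measurable family of probability measures on $T_x$ with barycenter $\nabla b(x)$. Suppose $\pi_x$ is the sum of a measure on $\{|p|=R_1\}$ and of $\varrho_x\,dp$, where the $\varrho_x$ are smooth, supported in $\{|p|\leq R\}$, and bounded in $C^{N+1}$.

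Then for each $\delta>0$ there is $\phi\in C^1(S^{n-1})$, vanishing with its gradient outside $U$, such that $|\phi|\leq\delta$, $|\nabla(b+\phi)|\leq\bar R$, and the measure $\int_US(x,b+\phi,\nabla(b+\phi))\,dx$ has a density $E\in C^N(\overline D_1)$ with
\[
\left\|E-\int_US[x,b(x),\varrho_x]\,dx\right\|_{C^N(\overline D_1)}\leq\delta .
\]
\end{theorem}

\begin{proof}
Let $J_\sigma$ be a radial mollifier in dimension $d$, supported in the ball of radius $\sigma$, and put $S_\sigma(x,u,p)=S[x,u,J_\sigma(|\cdot-p|)]$. By (A2), $S_\sigma$ is continuous with values in $C^N(\overline D_1)$. For a measure $\pi$ on $T_x$ we have $\int S_\sigma(x,u,p)\,d\pi(p)=S[x,u,\pi*J_\sigma]$. We construct numbers $\sigma_k$ and smooth functions $u_k$, and write
\[
E_k=\int_US_{\sigma_k}(x,u_k,\nabla u_k)\,dx,\qquad E_0=\int_US[x,b,\varrho_x]\,dx .
\]

If $\sigma_1<R_1-R$, then $\pi_x*J_{\sigma_1}=\varrho_x*J_{\sigma_1}$ on $\{|p|\leq R\}$. Hence, for $\sigma_1$ small, $\int_US[x,b,\pi_x*J_{\sigma_1}]\,dx$ is within $\delta/4$ of $E_0$. Lemma \ref{lm:young} with $H=S_{\sigma_1}$, $p_0=0$ and $\ell=R_1$ gives $u_1\in b+C_c^\infty(U)$ with $|u_1-b|\leq\sigma_1$, $|\nabla u_1|\leq R_1+\sigma_1$ and $\|E_1-E_0\|_{C^N}\leq\delta/2$.

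Given $\sigma_k$ and $u_k$, let $\pi^k_x=J_{\sigma_k}(|p-\nabla u_k(x)|)\,dp$. Choose $\sigma_{k+1}\leq\sigma_k/2$ so small that $\int_US[x,u_k,\pi_x^k*J_{\sigma_{k+1}}]\,dx$ is within $2^{-k-2}\delta$ of $E_k$. Lemma \ref{lm:young}, applied to $u_k$ and $\pi_x^k$ with $H=S_{\sigma_{k+1}}$, $p_0=\nabla u_k$ and $\ell=\sigma_k$, gives $u_{k+1}\in u_k+C_c^\infty(U)$ with
\[
|u_{k+1}-u_k|\leq\sigma_k,\quad|\nabla u_{k+1}-\nabla u_k|\leq2\sigma_k,\quad\|E_{k+1}-E_k\|_{C^N}\leq2^{-k-1}\delta .
\]
Thus $u_k\to b+\phi$ in $C^1$, with $|\phi|\leq3\sigma_1$ and $|\nabla(b+\phi)|\leq R_1+5\sigma_1$. For small $\sigma_1$ these are the required bounds, and all the $u_k$ take values in $(u_-,u_+)$. Also $E_k$ converges in $C^N$ to a function $E$ within $\delta$ of $E_0$. By (A1), $E_k$ converges weakly in $D_1$ to $\int_US(x,b+\phi,\nabla(b+\phi))\,dx$, so $E$ is the density of this measure.
\end{proof}

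\section{Snell's law and the image of the source}\label{sec:snell}

\subsection{The source and the screen}
The source lies in medium I and the screen in medium II, and the ratio of the refractive indices is $\kappa=n_2/n_1<1$. We identify $\R^d$ with $\{x_n=0\}$ and denote by $B$ its closed unit ball. The source is the disc $\varepsilon B$. The point $\varepsilon s$ emits with weight $\vartheta(s)\,ds$, and with intensity $f(v)$ in the direction $v$. The profile $\vartheta\in C^\infty(B)$ is radial and nonnegative with integral one, and $\nu$ is the order of its first radial derivative that is not zero on $\partial B$. If there is none, $\nu=\infty$. When $\nu<\infty$ we put
\[
\beta=\frac n2+\nu,\qquad N=2n+\nu .
\]

The aperture $\Omega$ is a domain in $S^{n-1}$ with smooth boundary and $\overline\Omega\subset\{x_n>0\}$. The function $f$ is smooth and positive near $\overline\Omega$, and $F=\int_\Omega f$. The screen is $Z(\overline D)$, where $D\subset\R^d$ is a bounded domain and $Z$ is a smooth map from a neighborhood of $\overline D$ into $\R^n\setminus\{0\}$. We assume:
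\begin{enumerate}
\item[(H1)] $x\cdot Z(y)\geq(\kappa+\tau)|Z(y)|$ for $x\in\overline\Omega$ and $y\in\overline D$, where $0<\tau<1-\kappa$;
\item[(H2)] $y\mapsto Z(y)/|Z(y)|$ is an embedding near $\overline D$.
\end{enumerate}
The first condition is the one in \cite{GH}. The second says that rays from the origin meet the screen at most once, and transversally. Notice that (H1) remains true for $x$ in the spherical convex hull $\Omega^*$ of $\overline\Omega$. Irradiances are densities with respect to $dy$.

\subsection{Slopes}
The surface $\{e^{u(x)}x\}$ has normal $x-p$, where $p=\nabla u(x)$. We call $p$ the slope. For $X=\rho x$ and a source point $\sigma\in\R^d$, let
\[
v=\frac{X-\sigma}{|X-\sigma|},\qquad m=\frac{Z(y)-X}{|Z(y)-X|}.
\]
Suppose $m\cdot v>\kappa$. By the Snell law, the ray from $\sigma$ to $X$ is refracted towards $Z(y)$ exactly when $v-\kappa m$ is normal to the surface, that is, when $p$ equals
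\begin{equation}\label{eq:P}
P(X,\sigma,y)=x-\frac{v-\kappa m}{(v-\kappa m)\cdot x}.
\end{equation}
For $\sigma=0$ this is $\kappa(m-(m\cdot x)x)/(1-\kappa\, m\cdot x)$. Its length is $\mathfrak r(m\cdot x)$, where $\mathfrak r(t)=\kappa\sqrt{1-t^2}/(1-\kappa t)$ decreases on $[\kappa,1]$. So $m\mapsto P$ is a diffeomorphism from the cap $\{m\cdot x>\kappa\}$ onto the ball in $T_x$ of radius $R_*=\kappa/\sqrt{1-\kappa^2}$. Larger slopes cause total internal reflection. We fix numbers
\[
\mathfrak r(\kappa+\tau)<R<R_0<R_1<\bar R<R_* .
\]
Here $\bar R$ may be as close to $R_*$ as we wish.

\begin{lemma}\label{lm:geometry}
There are bounded open sets $D\Subset D_1\Subset D_2$ with smooth boundary, and $0<r_0<\dist(0,Z(\overline D_2))$, such that the following holds for $X=\rho x$ with $x\in\Omega^*$ and $0<\rho\leq r_0$. We have $m\cdot x>\kappa+\tau/2$ for $y\in\overline D_2$, and $P(X,0,\cdot)$ embeds $\overline D_2$ into $\{|p|<R\}$. The matrix $M(X,y)=(\partial_yP)^{-1}\partial_\sigma P|_{\sigma=0}$ is invertible, and for $\omega\in S^{d-1}$ the function $W(X,y,\omega)=|M(X,y)^t\omega|$ satisfies
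\begin{equation}\label{eq:radial}
\rho\,\partial_\rho\log W\leq-1/2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $P(\rho x,0,y)$ is smooth in $(\rho,x,y)$ up to $\rho=0$. At $\rho=0$ the first two statements follow from (H1) and (H2), and they persist for small $\rho$. Differentiating \eqref{eq:P} at $\sigma=0$ gives
\[
\partial_\sigma P\,s=\frac{s-(s\cdot x)x}{\rho\,(1-\kappa\,m\cdot x)} .
\]
Since $x_n>0$, the numerator defines an isomorphism of $\R^d$ onto $T_x$. Therefore $\rho M$ is smooth and invertible up to $\rho=0$, and $\rho\,\partial_\rho\log W=-1+O(\rho)$.
\end{proof}

We decrease $r_0$ so that also $r_0\leq\frac{\tau}{2(1+\kappa)}\dist(0,Z(\overline D_2))$. We fix once and for all a point
\begin{equation}\label{eq:X0}
X_0=rx_0,\qquad x_0\in\Omega,\qquad0<r<r_0\min\left\{e^{-\pi R_*},\left(\frac{1-\kappa}{1+\kappa}\right)^4\right\},
\end{equation}
and set $u_\pm=\log r\pm\pi R_*$. From now on $X=e^ux$ with $x\in\overline\Omega$ and $u\in[u_-,u_+]$. Constants may depend on all the data fixed so far, but not on $\varepsilon$. We assume $0<\varepsilon\leq\varepsilon_0$, with $\varepsilon_0$ a small constant.

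\subsection{Spots}
For $\sigma\in\varepsilon B$, the map $P(X,\sigma,\cdot)$ still embeds $\overline D_2$ into $\{|p|<R\}$. The equations
\[
P(X,0,Q)=P(X,\varepsilon s,y),\qquad P(X,\varepsilon s,Y)=P(X,0,y)
\]
define points $Q,Y\in D_2$ for $y\in\overline D_1$ and $s\in B$. Thus $Y$ is the landing point of the ray from $\varepsilon s$ when the central ray lands at $y$, and $y\mapsto Q$ is the inverse map. By the implicit function theorem,
\begin{equation}\label{eq:q}
Q=y+\varepsilon q,\quad Y=y+\varepsilon\tilde q,\qquad q=Ms+O(\varepsilon),\quad\tilde q=-Ms+O(\varepsilon),
\end{equation}
where $q$ and $\tilde q$ are smooth functions of $(X,y,s,\varepsilon)$ up to $\varepsilon=0$. A spot is therefore close to an ellipsoid, of width $2\varepsilon W$ in the direction $\omega$.

The surface element over $dx$ subtends at $\sigma$ the solid angle $v\cdot(x-p)\rho^d|X-\sigma|^{-d}dx$. So it receives from $\sigma$ the energy $w\,dx$, where
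\[
w(X,\sigma,p)=f(v)\,\frac{v\cdot(x-p)\,\rho^d}{|X-\sigma|^d},\qquad w(X,0,p)=f(x).
\]
We define the {\it spot} $S(x,u,p)$ as the measure on $D_1$ given by
\begin{equation}\label{eq:spot}
\langle S(x,u,p),\chi\rangle=\int_B\vartheta(s)\,w(X,\varepsilon s,p)\,\chi(y_s)\,ds .
\end{equation}
Here $y_s\in D_1$ solves $P(X,\varepsilon s,y_s)=p$, and the integrand is zero if there is no solution. Condition (A1) is clear. Changing variables, we get
\begin{equation}\label{eq:Srho}
S[x,u,\varrho](y)=\int_B\vartheta(s)\,w(X,\varepsilon s,P)\,\varrho(P)\,|\det\partial_yP|\,ds,
\end{equation}
with $P=P(X,\varepsilon s,y)$, and (A2) follows.

Given $\gamma\in C_c^\infty(D_1)$, define $\varrho$ on $T_x$ by
\begin{equation}\label{eq:rhogamma}
f(x)\,\varrho(P(X,0,y))\,|\det\partial_yP(X,0,y)|=\gamma(y),
\end{equation}
and $\varrho=0$ outside $P(X,0,D_1)$. This is the distribution of slopes at $X$ that would produce the irradiance $\gamma$ from a point source. By \eqref{eq:Srho} and the chain rule, from the disc it produces
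\begin{equation}\label{eq:K}
S[x,u,\varrho](y)=K_X\gamma(y):=\int_B\vartheta(s)\,\gamma(y+\varepsilon q)\,\mathcal A\,ds ,
\end{equation}
where $\mathcal A=w\,|\det\partial_yQ|/f(x)$ is smooth, and $\mathcal A=1+O(\varepsilon)$ together with all its derivatives.

\section{Deconvolution with spots of varying size}\label{sec:deconv}

In this section $\nu<\infty$. We invert, approximately and with bounds independent of $\varepsilon$, an average of the operators $K_X$ along a curve.

\subsection{An oscillatory integral}

\begin{lemma}\label{lm:stationary}
Let $\Phi$ and $\Gamma$ be smooth functions of $s\in B$ and of some parameters, with bounded derivatives of every order. Suppose $\Phi$ is sufficiently close in $C^2(B)$ to an affine function of $s$ whose gradient has length between two fixed positive constants. Then $\Phi$ attains its minimum and maximum on $B$ at unique points $s_-,s_+\in\partial B$, which depend smoothly on the parameters, and for $\lambda\geq1$
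\[
\int_B\vartheta\,\Gamma\,e^{\ii\lambda\Phi}ds=\lambda^{-\beta}\left(e^{\ii\lambda\Phi(s_-)}\,\Gamma_-+e^{\ii\lambda\Phi(s_+)}\,\Gamma_+\right),
\]
with
\[
\Gamma_+=O(1),\qquad\Gamma_-=c_\Phi\,\Gamma(s_-)+O(1/\lambda).
\]
These bounds hold with any fixed number of derivatives in the parameters. The coefficient $c_\Phi$ is independent of $\Gamma$ and $\lambda$, smooth in the parameters, and bounded away from zero.
\end{lemma}

\begin{proof}
Let $V=\partial_s\Phi/|\partial_s\Phi|^2$ and $\mathcal L\,G=-\operatorname{div}(GV)$. By the divergence theorem, for every $k$ the integral equals
\[
\sum_{l=0}^{k-1}(\ii\lambda)^{-l-1}\int_{\partial B}\mathcal L^l(\vartheta\Gamma)\,(V\cdot s)\,e^{\ii\lambda\Phi}+(\ii\lambda)^{-k}\int_B\mathcal L^k(\vartheta\Gamma)\,e^{\ii\lambda\Phi}.
\]
On $\partial B$ the function $\mathcal L^l(\vartheta\Gamma)$ vanishes for $l<\nu$. For $l=\nu$ it equals $(-V\cdot s)^\nu\,\Gamma$ times the $\nu$-th radial derivative of $\vartheta$. The restriction of $\Phi$ to $\partial B$ has exactly two critical points $s_\pm$. They are nondegenerate, and $V\cdot s\neq0$ at both. We apply stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{Ho} on $\partial B$ and take $k$ large. The leading power of $1/\lambda$ is $\nu+1+(d-1)/2=\beta$.
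\end{proof}

\subsection{A norm adapted to the source}
Let $h=L\varepsilon$, where $L\geq1$ will be a large constant and $h$ will be small. Fix $0\leq\zeta\in C_c^\infty((-1,1)^d)$ whose integer translates add up to one, and put $\zeta_j(y)=\zeta(y/h-j)$. Let $\mathcal I$ be the finite set of those $j\in\Z^d$ for which $\supp\zeta_j$ meets $\overline D$. Write $\langle k\rangle=1+|k|$. For a function $G$ on $\overline D$ define
\[
\|G\|=\inf\ \max_{j\in\mathcal I}\sum_{k\in\Z^d}|c_{jk}|\langle k\rangle^\beta,
\]
the infimum being over all representations
\[
G=\sum_{j\in\mathcal I}\sum_{k\in\Z^d}c_{jk}\,\zeta_j(y)\,e^{\ii k\cdot y/h}\quad\text{on }\overline D .
\]
This is a weighted and rescaled form of the norm in \cite{Sj}. It is countably subadditive, $\sup_{\overline D}|G|\leq\|G\|$, and $\|\operatorname{Re}G\|\leq\|G\|$. On the cube $C_j=h(j+[-2,2]^d)$ we use
\[
[G]_j=\max_{0\leq i\leq N}h^i\sup_{C_j}|\partial^iG| .
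\]

\begin{lemma}\label{lm:norm}
There is a constant $C_1$, independent of $h$, such that:
\begin{enumerate}
\item[(a)] $\|G\,e^{\ii\xi\cdot y}\|\leq C_1\langle h\xi\rangle^\beta\max_j[G]_j$ for all $\xi\in\R^d$;
\item[(b)] for finitely many smooth functions $G_{jk}$ with $\supp G_{jk}\subset C_j$,
\[
\Big\|\sum_{j,k}G_{jk}\,e^{\ii k\cdot y/h}\Big\|\leq C_1\max_j\sum_k\langle k\rangle^\beta[G_{jk}]_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $Ge^{\ii\xi\cdot y}$ by a cutoff, at scale $h$, that equals one on $\supp\zeta_j$ and is supported in $C_j$. Expand the product in a Fourier series of period $2\pi h$. The $k$-th coefficient is at most $C[G]_j\langle k-h\xi\rangle^{-N}$. Since $N>\beta+d$, we have $\sum_k\langle k\rangle^\beta\langle k-h\xi\rangle^{-N}\leq C\langle h\xi\rangle^\beta$. Writing $G=\sum_j\zeta_jG$ gives (a). The same argument gives (b), because each $C_j$ meets the supports of a bounded number of the $\zeta_{j'}$.
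\end{proof}

\subsection{Inversion along curves}
Fix $x_*\in\partial\Omega$ and smooth coordinates $x=x(t,z)$ centered at $x_*$, with $t\in\R$ and $z\in\R^{d-1}$, in which $\Omega=\{z_1>0\}$. Fix $\alpha>0$ with $2\alpha|\nabla t|\leq R$. For small $a>0$ let
\[
I_+=(a/2,a),\qquad I_-=-I_+,\qquad I=I_+\cup I_-,
\]
\[
V=\{z:\ 0<z_1<a,\ |z_i|<a\text{ for }i\geq2\}.
\]
Given a number $u_*$ with $|u_*-\log r|\leq\pi\bar R$, consider the curves
\begin{equation}\label{eq:curves}
X(t,z)=e^{u_*+\alpha|t|}\,x(t,z),\qquad t\in I,\quad z\in V .
\end{equation}
If $a$ is small enough, then for each $(u_*,y,\omega)$ one of the two signs has the property that
\begin{equation}\label{eq:monotone}
|\partial_t\log W(X(t,z),y,\omega)|\geq\alpha/4\qquad\text{for all }t\in I_\pm,\ z\in V .
\end{equation}
Indeed, let $\mu$ be the derivative of $\log W(e^{u_*}x(t,0),y,\omega)$ at $t=0$. On $I_\pm$ the derivative in \eqref{eq:monotone} equals $\mu\pm\alpha\rho\,\partial_\rho\log W+O(a)$. By \eqref{eq:radial}, it is enough to take $I_+$ if $\mu\leq0$ and $I_-$ if $\mu>0$. In the rest of this section $a$ is such a number. Constants may depend on $a$, but not on $u_*$.

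\begin{lemma}\label{lm:atoms}
Given $\delta>0$, there are $L$, $C$ and $\varepsilon_1$ with the following property. For $\varepsilon\leq\varepsilon_1$, $j\in\mathcal I$ and $k\in\Z^d$ there is a smooth function $\gamma_{jk}(t,z,y)$ such that $|\gamma_{jk}|\leq C\langle k\rangle^\beta\zeta_j(y)$ and, for each $z\in V$,
\[
\int_IK_{X(t,z)}\gamma_{jk}(t,z,\cdot)\,dt=(\zeta_j+\mathcal R)\,e^{\ii k\cdot y/h},
\]
where $\mathcal R$ is smooth, $\supp\mathcal R\subset C_j$ and $[\mathcal R]_j\leq\delta$.
\end{lemma}

\begin{proof}
We omit $z$ from the notation. Write $\xi=k/h=|\xi|\omega$, $\lambda=\varepsilon|\xi|=|k|/L$ and $y_j=hj$. Choose the sign in \eqref{eq:monotone} for $(y_j,\omega)$, and let $\Theta\geq0$ be a fixed test function on the corresponding interval, with integral one. For large $L$ we have $\varepsilon|q|\leq h$, so $\zeta_j(Q)$ vanishes outside $C_j$. We measure errors, as functions of $y$, in $[\,\cdot\,]_j$. Then
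\begin{equation}\label{eq:freeze}
\begin{gathered}
\zeta_j(Q)\,\mathcal A=\zeta(y/h-j+q/L)\,\mathcal A=\zeta_j(y)+O(1/L+h),\\
q=M(X,y_j)s+O(h).
\end{gathered}
\end{equation}
Let $\Lambda\geq1$ be a threshold to be chosen.

{\bf Step 1:} $\lambda\geq\Lambda$. Define
\[
\psi(t,y)=\max_{s\in B}\ \omega\cdot\tilde q(X(t),y,s,\varepsilon).
\]
By \eqref{eq:q}, the maximum is attained at a unique point $s^*(t,y)\in\partial B$ and is nondegenerate. So $\psi$ and $s^*$ are smooth, and $\psi=W+O(\varepsilon)$ with all derivatives. Consider the phase
\[
\Phi(s;t,y)=\omega\cdot q+\psi(t,Q)=\omega\cdot Ms+W+O(\varepsilon),\qquad Q=y+\varepsilon q ,
\]
to which Lemma \ref{lm:stationary} applies.

We claim that $\min_B\Phi=0$. Since $y\mapsto Q$ and $y\mapsto Y$ are inverse maps, $q(X,y,s,\varepsilon)=-\tilde q(X,Q,s,\varepsilon)$. Hence $\Phi\geq0$, with equality when $s=s^*(t,Q)$. The right hand side of this last equation is a continuous map of $B$ into itself as a function of $s$. It has a fixed point by Brouwer's theorem, and the claim follows. On the other hand, $\Phi(s_+)=2W+O(\varepsilon)$ with all derivatives. By \eqref{eq:monotone}, $\partial_t(\Phi(s_+))$ is bounded away from zero for $t\in\supp\Theta$ and $y\in C_j$, once $h$ is small.

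Now set
\[
\gamma_{jk}(t,y)=\lambda^\beta\,\frac{\Theta(t)}{c_\Phi(t,y_j)}\,\zeta_j(y)\,e^{\ii(\xi\cdot y+\lambda\psi(t,y))}.
\]
We have $\xi\cdot Q+\lambda\psi(t,Q)=\xi\cdot y+\lambda\Phi$. Apply Lemma \ref{lm:stationary} with $\Gamma=\zeta_j(Q)\mathcal A$ and with $t$ and $y/h-j$ as parameters. By \eqref{eq:K},
\[
e^{-\ii\xi\cdot y}\int_IK_{X(t)}\gamma_{jk}\,dt=\int_I\frac{\Theta(t)}{c_\Phi(t,y_j)}\left(\Gamma_-+e^{\ii\lambda\Phi(s_+)}\Gamma_+\right)dt .
\]
Since $c_\Phi(t,y)=c_\Phi(t,y_j)+O(h)$, \eqref{eq:freeze} shows that the first term contributes $\zeta_j+O(1/\lambda+1/L+h)$. In the second term, each application of $h\partial_y$ costs at most a factor $\lambda$, and each integration by parts in $t$ gains a factor $1/\lambda$. After $N+1$ integrations by parts, this term is $O(1/\lambda)$. Therefore
\[
[\mathcal R]_j\leq C'(1/\Lambda+1/L+h),
\]
with $C'$ independent of $\Lambda$ and $L$. We fix $\Lambda$ so that $C'/\Lambda\leq\delta/2$.

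{\bf Step 2:} $\lambda<\Lambda$. The function $\hat\vartheta(\eta)=\int_B\vartheta(s)e^{\ii\eta s_1}ds$ is real valued and real analytic on $\R$, and $\hat\vartheta(0)=1$. Put $W(t)=W(X(t),y_j,\omega)$ and
\[
\Delta=\int_I\Theta(t)\,\hat\vartheta(\lambda W(t))^2\,dt .
\]
By \eqref{eq:monotone}, $W$ is strictly monotone on $\supp\Theta$, so $\Delta>0$. Moreover, $\Delta$ is continuous in $(\lambda,u_*,z,y_j,\omega)$. For each sign, these parameters range in the compact set where $0\leq\lambda\leq\Lambda$ and the inequality in \eqref{eq:monotone} holds on $I_\pm$. Hence $\Delta\geq c(\Lambda)>0$. Set
\[
\gamma_{jk}(t,y)=\Delta^{-1}\,\Theta(t)\,\hat\vartheta(\lambda W(t))\,\zeta_j(y)\,e^{\ii\xi\cdot y}.
\]
Since $\vartheta$ is radial, \eqref{eq:K} and \eqref{eq:freeze} give
\[
e^{-\ii\xi\cdot y}K_{X(t)}\big(\zeta_je^{\ii\xi\cdot y}\big)=\hat\vartheta(\lambda W(t))\,\zeta_j+O_\Lambda(1/L+h).
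\]
So $[\mathcal R]_j\leq C(\Lambda)(1/L+h)$.

We finally choose $L$ large, and then $\varepsilon_1$ small. The bound on $\gamma_{jk}$ holds in both cases because $\lambda\leq|k|$.
\end{proof}

\begin{theorem}\label{thm:inverse}
There are $L$, $C_0$ and $\varepsilon_1$ such that the following holds for $\varepsilon\leq\varepsilon_1$. For each real function $G$ with $\|G\|<\infty$ there is a real smooth function $\gamma(t,z,y)$, supported in $y\in\bigcup_{j\in\mathcal I}C_j$, with $|\gamma|\leq C_0\|G\|$ and
\[
\left\|\frac1{|V'|}\int_{V'}\!\int_IK_{X(t,z)}\gamma(t,z,\cdot)\,dt\,dz-G\right\|\leq\frac18\|G\|
\]
for every nonempty open set $V'\subset V$.
\end{theorem}

\begin{proof}
Choose a finite sum $G'=\sum c_{jk}\zeta_je^{\ii k\cdot y/h}$ with $\max_j\sum_k|c_{jk}|\langle k\rangle^\beta\leq2\|G\|$ and $\|G-G'\|\leq\|G\|/16$. Apply Lemma \ref{lm:atoms} with $\delta=1/(32C_1)$, and let $\gamma=\operatorname{Re}\sum c_{jk}\gamma_{jk}$. The bound on $\gamma$ follows from $\sum\zeta_j\leq1$. The averages of the remainders over $V'$ still satisfy $[\mathcal R]_j\leq\delta$. By Lemma \ref{lm:norm}(b), their total contribution has norm at most $2C_1\delta\|G\|=\|G\|/16$. Since $K_X$ is a real operator, the theorem follows.
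\end{proof}

\section{Near field refractor problem with an extended source}\label{sec:existence}

\subsection{Formulation of the problem}

\begin{definition}\label{def:refractor}
A refractor through $X_0$ is a surface $\{\rho(x)x:x\in\overline\Omega\}$, where $u=\log\rho$ is the restriction of a function on $S^{n-1}$ with Lipschitz constant at most $\bar R$, and $\rho(x_0)=r$. Its irradiance is the measure on $D_1$ given by
\[
E_\rho=\int_\Omega S(x,u(x),\nabla u(x))\,dx .
\]
The refractor produces $g$ if $E_\rho=g\,dy$ on $\overline D$.
\end{definition}

The light that does not pass through the aperture is absorbed. Let us check that $E_\rho$ is the physical irradiance, that is, that each ray crosses the surface only once and is not totally reflected. Along a straight ray, the angle $\theta$ between the direction of the ray and the position vector $X$ does not increase. Also
\[
\frac{d}{dt}\big(\log|X|-u(X/|X|)\big)\geq\frac{\cos\theta-\bar R\sin\theta}{|X|}
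\]
for almost every value of the arclength $t$. An incident ray has $\theta=O(\varepsilon)$ when $|X|\geq e^{u_-}$, so it meets the surface once. Since $|\nabla u|\leq\bar R<R_*$ and $\varepsilon$ is small, it is refracted into a direction $m$ with $m\cdot x>\kappa$. From then on $\cot\theta>R_*>\bar R$, and the ray does not return to the surface.

The total energy through the aperture is $F+O(\varepsilon)$. So $\int_{\overline D}g\leq F$ is necessary if $g$ is to be produced for arbitrarily small $\varepsilon$.

\subsection{Application of the setup from Section \ref{sec:abstract}}
Let $b$ be smooth on $S^{n-1}$ with $|\nabla b|\leq R_0$ and $b(x_0)=\log r$, and write $X(x)=e^{b(x)}x$. We say that a nonnegative function $\gamma\in C_c^\infty(D_1)$ is {\it admissible at} $x$ if $\theta_\gamma=f(x)^{-1}\int\gamma$ satisfies $\theta_\gamma<1$ and
\begin{equation}\label{eq:admissible}
\theta_\gamma\sup_{y\in\supp\gamma}|P(X(x),0,y)-\nabla b(x)|\leq(1-\theta_\gamma)(R_1-R_0).
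\end{equation}
In particular, $\gamma$ is admissible whenever $\theta_\gamma\leq(R_1-R_0)/(3R_1)$.

\begin{lemma}\label{lm:realize}
Let $U\subset\Omega$ be open. Let $\gamma_x$ be admissible at $x$ for each $x\in U$, with $x\mapsto\gamma_x$ bounded and measurable in $C^{N+1}$. Then for each $\delta>0$ there is $\phi\in C^1(S^{n-1})$, vanishing with its gradient outside $U$, such that $|\phi|\leq\delta$ and $|\nabla(b+\phi)|\leq\bar R$, and such that the part of the surface $e^{b+\phi}x$ lying over $U$ has an irradiance within $\delta$ of $\int_UK_{X(x)}\gamma_x\,dx$ in $C^N(\overline D_1)$.
\end{lemma}

\begin{proof}
Let $\varrho_x$ be given by \eqref{eq:rhogamma}. Its mass is $\theta=\theta_{\gamma_x}$. By \eqref{eq:admissible},
\[
\Big|\nabla b(x)-\int p\,\varrho_x\,dp\Big|\leq(1-\theta)R_0+(1-\theta)(R_1-R_0)=(1-\theta)R_1 .
\]
We can therefore add to $\varrho_x\,dp$ a measure of mass $1-\theta$, carried by two antipodal points of $\{|p|=R_1\}$ and chosen measurably in $x$, so that the sum has barycenter $\nabla b(x)$. The lemma follows from Theorem \ref{thm:abstract} and \eqref{eq:K}.
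\end{proof}

The function $b$ will be obtained from the solution for a point source.

\begin{lemma}\label{lm:GH}
Let $y_1,\dots,y_{N_0}\in\overline D_1$ be distinct, and let $F_i$ be positive numbers with sum $F$. There are a function $u_0$ on $S^{n-1}$, with Lipschitz constant at most $R$ and $u_0(x_0)=\log r$, and disjoint measurable sets $\Omega_i\subset\Omega$, such that $\int_{\Omega_i}f=F_i$ and
\[
\nabla u_0(x)=P(e^{u_0(x)}x,0,y_i)\qquad\text{for a.e. }x\in\Omega_i .
\]
\end{lemma}

\begin{proof}
Let $r_0'=\frac{1-\kappa}{1+\kappa}r_0$. By Lemma \ref{lm:geometry} and the choice of $r_0$, the hypotheses of \cite[Section 5]{GH} hold for the target $Z(\overline D_1)$, with $\tau/2$ and $r_0'$. By \eqref{eq:X0}, $|X_0|<(\frac{1-\kappa}{1+\kappa})^3r_0'$. Then \cite[Theorem 5.8 and Lemma 5.4]{GH} give a function $\rho_0\leq r_0'$ on $\overline\Omega$, with $\rho_0(x_0)=r$, that has the following properties. At each point it is touched from above by the radial function of a Cartesian oval $|X|+\kappa|X-Z(y)|=\text{const}$ with $y\in\overline D_1$. The focus $y$ is unique for almost every $x$, and it equals $y_i$ on a set $\Omega_i$ with $\int_{\Omega_i}f=F_i$.

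The ratio of the largest to the smallest radius of such an oval is $\frac{1+\kappa}{1-\kappa}$, by \cite[Lemma 4.1]{GH}. So these ovals lie in $\{|X|\leq r_0\}$. The normal to an oval is $x-\kappa m$, hence its slope is $P(X,0,y)$, which has length less than $R$ on the convex set $\Omega^*$. Being an infimum of $R$-Lipschitz functions, $\log\rho_0$ is $R$-Lipschitz. We extend it to the sphere with the same constant. Where it is differentiable in $\Omega$, its gradient is the slope of the touching oval.
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{thm:existence}
Assume (H1), (H2), \eqref{eq:X0} and $\nu<\infty$. For each $0<\eta<1$ there is $c>0$ such that the following holds for $0<\varepsilon\leq c$. Let $g_0\in C^\infty(\R^d)$ satisfy
\begin{equation}\label{eq:g0}
\begin{gathered}
\eta\leq g_0\leq1/\eta,\qquad\int_{\overline D}g_0\leq(1-\eta)F,\\
\varepsilon^i|\partial^ig_0|\leq c\quad\text{for }1\leq i\leq N,
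\end{gathered}
\end{equation}
and let $\tilde g=\sum_{i=1}^\infty A_i\cos(\xi_i\cdot y+\theta_i)$ with
\[
\sum_{i=1}^\infty|A_i|\,(1+\varepsilon|\xi_i|)^{n/2+\nu}\leq c .
\]
Then there is a refractor through $X_0$, with $\rho\in C^1(\Omega)$, that produces $g_0+\tilde g$.
\end{theorem}

\begin{proof}
{\bf Step 1:} Choice of constants. Nothing in this step depends on $g_0$, $\tilde g$ or $\varepsilon$.

Take $\chi_0\in C_c^\infty(D_1)$ with $0\leq\chi_0\leq1$, $\chi_0=1$ near $\overline D$, and $|\supp\chi_0\setminus\overline D|\leq\eta^2F/2$. Let $\eta'=\eta(R_1-R_0)/8$. Choose distinct points $y_1,\dots,y_{N_0}\in\overline D_1$ and smooth functions $\chi_i\geq0$, with $\sum_{i\geq1}\chi_i=1$ on $\overline D_1$, such that
\begin{equation}\label{eq:partition}
|P(X,0,y)-P(X,0,y_i)|\leq\eta'\qquad\text{for }y\in\overline D_1\cap\supp\chi_i\text{ and all }X .
\end{equation}
Put $F_*=\eta F/(8N_0)$.

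Let $\mathcal C$ be a closed cap centered at $x_*$ and contained in the coordinate patch of Section \ref{sec:deconv}, with $x_0\notin\mathcal C$ and $\int_{\mathcal C\cap\Omega}f\leq F_*/2$. Since $1/t$ is not integrable at zero, there is a smooth cutoff $0\leq\Xi\leq1$, supported in $\mathcal C$ and equal to one near $x_*$, with
\[
|\nabla\Xi|\leq\frac{R_0-R}{2R\,\dist(x,x_*)} .
\]
Choose $a$ so small that \eqref{eq:monotone} holds and $\Xi=1$ on $\{x(t,z):t\in I,\ z\in V\}$. For $l\geq1$ define the strips
\[
V_l=\{z\in V:2^{-l}a<z_1<2^{1-l}a\},\qquad U_l=\{x(t,z):t\in I,\ z\in V_l\},
\]
so that $|V_l|=2^{-l}|V|$. Let $U_0$ be the complement in $\Omega$ of the closure of $\{x_0\}\cup\bigcup_{l\geq1}U_l$. The open sets $U_l$, $l\geq0$, are disjoint, they cover $\Omega$ up to a null set, and they accumulate only on $\partial\Omega$.

Write $dx=\mathcal J\,dt\,dz$. Choose $0<\mu_1\leq\eta/2$ so small that
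\begin{equation}\label{eq:mu}
\frac{2\mu_1|D_1|}{|I|\,|V|\,\min\mathcal J\,\min f}\leq\frac{R_1-R_0}{3R_1},
\end{equation}
and put $\mu_l=2^{1-l}\mu_1$. Finally take $L$, $C_0$, $\varepsilon_1$ from Theorem \ref{thm:inverse}, and let $c_0=1/(2C_0|I|)$. We take $c\leq\varepsilon_1$ so small that $\chi_0=1$ within distance $h$ of all the cubes $C_j$. It will be decreased twice more.

{\bf Step 2:} The base surface. Let $G_0=(g_0-\mu_1)\chi_0\geq0$. Then
\[
\int G_0\leq(1-\eta/2)F\leq(1-\eta/4)^2F .
\]
Hence there is a number $F'\geq2F_*$ such that the masses
\[
F_i=(1-\eta/4)^{-1}\int\chi_iG_0+F'
\]
add up to $F$. Let $u_0$ and $\Omega_i$ be given by Lemma \ref{lm:GH}. Averaging $u_0$ over small rotations and adding a constant, we get smooth functions $b'$ with $|\nabla b'|\leq R$ and $b'(x_0)=\log r$ that converge to $u_0$ uniformly and in $W^{1,1}$.

Let $|t|_a$ be a smooth function that vanishes at zero, equals $|t|$ for $|t|\geq a/2$, and has derivative at most $2$ in absolute value. Set $u_*=b'(x_*)$ and
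\[
b=(1-\Xi)\,b'+\Xi\,(u_*+\alpha|t|_a).
\]
The functions $b'$ and $u_*+\alpha|t|_a$ are $R$-Lipschitz in $\mathcal C$ and agree at $x_*$. The bound on $\nabla\Xi$ then gives $|\nabla b|\leq R_0$. Moreover $b(x_0)=\log r$, and over the strips $U_l$, $l\geq1$, the surface $X(x)=e^{b(x)}x$ is the one in \eqref{eq:curves}. Define
\[
\Omega_i'=\{x\in\Omega_i\setminus(\mathcal C\cup\{x_0\}):|\nabla b(x)-P(X(x),0,y_i)|\leq\eta'\}\subset U_0 .
\]
If $b'$ is close enough to $u_0$, then $\int_{\Omega_i\setminus\Omega_i'}f\leq F_*$, and so
\begin{equation}\label{eq:Fi}
F_i':=\int_{\Omega_i'}f\geq(1-\eta/4)^{-1}\int\chi_iG_0+F_* .
\end{equation}

{\bf Step 3:} The bulk of the light. For $x\in\Omega_i'$ let $\gamma_x=f(x)\chi_iG_0/F_i'$, and let $\gamma_x=0$ at the other points of $U_0$. By \eqref{eq:Fi}, $\theta_{\gamma_x}\leq1-\eta/4$. By \eqref{eq:partition}, the supremum in \eqref{eq:admissible} is at most $2\eta'=\eta(R_1-R_0)/4$. Thus $\gamma_x$ is admissible. Also $\int_{U_0}\gamma_x\,dx=G_0$.

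Since $F_i'\geq F_*$, \eqref{eq:g0} gives $|\gamma_x|\leq C$ and $\varepsilon^i|\partial^i\gamma_x|\leq Cc$ for $1\leq i\leq N$, where $C$ depends on $\eta$ but not on $c$. From \eqref{eq:K} we obtain
\[
\varepsilon^i\,|\partial^i(K_{X(x)}\gamma_x-\gamma_x)|\leq Cc,\qquad0\leq i\leq N .
\]
Indeed, for $i=0$ this is the mean value theorem, and for $i\geq1$ each of the two terms satisfies the bound. By Lemma \ref{lm:norm}(a),
\[
\Big\|\int_{U_0}K_{X(x)}\gamma_x\,dx-G_0\Big\|\leq CL^Nc,\qquad\|\tilde g\|\leq CL^\beta c .
\]
We decrease $c$ so that these two quantities add up to at most $c_0\mu_1/2$. Apply Lemma \ref{lm:realize} in $U_0$ with a small tolerance, and call the resulting function and irradiance $\phi_0$ and $E_0$. On $\overline D$ we have $G_0=g_0-\mu_1$. Hence the missing irradiance $G_1=g_0+\tilde g-E_0$ satisfies, for $l=1$,
\begin{equation}\label{eq:induction}
\|G_l-\mu_l\|\leq c_0\mu_l .
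\end{equation}

{\bf Step 4:} The corrections. Suppose \eqref{eq:induction} holds for some $l\geq1$. Let $\gamma$ be given by Theorem \ref{thm:inverse} for the function $G_l-\mu_l$. Then $|\gamma|\leq C_0c_0\mu_l=\mu_{l+1}/|I|$, and $\gamma$ is supported where $\chi_0=1$. For $x=x(t,z)\in U_l$ put
\[
\gamma_x=\frac1{|V_l|\,\mathcal J}\left(\frac{\mu_{l+1}}{|I|}\,\chi_0+\gamma(t,z,\cdot)\right).
\]
This function is nonnegative. Since $\mu_{l+1}/|V_l|=\mu_1/|V|$, it is admissible by \eqref{eq:mu}. On the cubes $C_j$ we have $K_X\chi_0=\int_B\vartheta\mathcal A\,ds=1+O(\varepsilon)$ in $C^N$. Using $\mu_l=2\mu_{l+1}$, Theorem \ref{thm:inverse} and Lemma \ref{lm:norm}(a), we get
\[
\Big\|G_l-\int_{U_l}K_{X(x)}\gamma_x\,dx-\mu_{l+1}\Big\|\leq\frac{c_0\mu_l}8+C\varepsilon\mu_{l+1}\leq\frac{c_0\mu_{l+1}}2 ,
\]
provided $C\varepsilon\leq c_0/4$. This last restriction on $c$ does not depend on $l$. Apply Lemma \ref{lm:realize} in $U_l$ with a small enough tolerance. We obtain $\phi_l$, with $|\phi_l|\leq2^{-l}$, and an irradiance $E_l$ such that $G_{l+1}=G_l-E_l$ satisfies \eqref{eq:induction} with $l+1$ in place of $l$.

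{\bf Step 5:} Conclusion. Let $u=b+\sum_{l\geq0}\phi_l$ and $\rho=e^u$. The sets $U_l$ are disjoint, so the partial sums are $C^1$ with gradient at most $\bar R$, and they converge uniformly. Hence $u$ is $\bar R$-Lipschitz, and $u(x_0)=\log r$. The sum is locally finite in $\Omega$, so $u\in C^1(\Omega)$. On $U_l$ we have $u=b+\phi_l$, and therefore $E_\rho=\sum_{l\geq0}E_l$. By \eqref{eq:induction}, $G_l=g_0+\tilde g-(E_0+\dots+E_{l-1})$ tends to zero uniformly on $\overline D$. Thus $E_\rho=(g_0+\tilde g)\,dy$ on $\overline D$.
\end{proof}

The proof shows that $\rho$ is also $C^1$ up to $\partial\Omega$, except in the small cap $\mathcal C$.

\section{Resolution limit and sources with a soft edge}\label{sec:limits}

The negative results in this section hold for all the refractors of Definition \ref{def:refractor}. They rest on the following observation. If the spot $S(x,u,p)$ charges $\overline D$, then $p=P(X,0,y')$ for some $y'$ within $C\varepsilon$ of $\overline D$. By \eqref{eq:q} and \eqref{eq:spot},
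\begin{equation}\label{eq:spotY}
\langle S(x,u,p),\chi\rangle=\int_B\vartheta(s)\,w\,\chi\big(y'+\varepsilon\tilde q(X,y',s,\varepsilon)\big)\,ds .
\end{equation}

\begin{theorem}\label{thm:contrast}
Assume (H1), (H2), \eqref{eq:X0} and $\nu<\infty$. Let $g\in C^\infty(\R^d)$ be positive on $\overline D$ with $\int_{\overline D}g<F$. There are positive constants $c$ and $C$ such that, for $\varepsilon\leq c$, $\xi\in\R^d$ and $A\geq0$:
\begin{enumerate}
\item[(a)] if $A\leq c(1+\varepsilon|\xi|)^{-n/2-\nu}$, then a refractor through $X_0$ with $\rho\in C^1(\Omega)$ produces $g+A\cos(\xi\cdot y)$;
\item[(b)] if $A>C(1+\varepsilon|\xi|)^{-n/2-\nu}$, then no refractor through $X_0$ produces $g+A\cos(\xi\cdot y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We modify $g$ outside a neighborhood of $\overline D$ so that it is positive everywhere and constant near infinity. Then \eqref{eq:g0} holds for some $\eta$ and all small $\varepsilon$, and Theorem \ref{thm:existence} applies.

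(b) Fix $0\leq\chi\in C_c^\infty(D)$ with integral one. Write $\xi=|\xi|\omega$ and $\lambda=\varepsilon|\xi|$. Apply Lemma \ref{lm:stationary} to \eqref{eq:spotY}, with the test function $\chi e^{-\ii\xi\cdot y}$ and the phase $-\omega\cdot\tilde q$. For $\lambda\leq 1$ use the trivial bound instead. Integrating in $x$, we find that every refractor satisfies
\[
|\langle E_\rho,\chi e^{-\ii\xi\cdot y}\rangle|\leq C(1+\varepsilon|\xi|)^{-\beta}.
\]
If it produces $g+A\cos(\xi\cdot y)$, then
\[
\langle E_\rho,\chi e^{-\ii\xi\cdot y}\rangle=\widehat{\chi g}(\xi)+\tfrac A2\big(1+\hat\chi(2\xi)\big).
\]
We have $|\widehat{\chi g}(\xi)|\leq C(1+|\xi|)^{-\beta}$. Moreover, $\operatorname{Re}(1+\hat\chi(2\xi))=2\int\chi\cos^2(\xi\cdot y)\,dy$ is continuous, positive, and tends to one at infinity, so it is bounded below. Hence $A\leq C(1+\varepsilon|\xi|)^{-\beta}$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
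Assume (H1), (H2) and \eqref{eq:X0}. Let $\mathcal G$ be the open subset of the Fr\'echet space $C^\infty(\R^d)$ consisting of the functions $g$ that are positive on $\overline D$ and satisfy $\int_{\overline D}g<F$.
\begin{enumerate}
\item[(a)] If $\nu<\infty$, then every $g\in\mathcal G$ is produced, for all sufficiently small $\varepsilon$, by a refractor through $X_0$ with $\rho\in C^1(\Omega)$.
\item[(b)] If $\nu=\infty$, then the set of those $g\in\mathcal G$ that are produced by some refractor through $X_0$, for some $\varepsilon\in(0,\varepsilon_0]$, is of first category.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{thm:contrast}(a) with $A=0$.

In case (b), the extension of $\vartheta$ by zero is smooth on $\R^d$. By \eqref{eq:q}, $s\mapsto\tilde q$ is a diffeomorphism of $B$ onto its image, with uniform bounds on its derivatives and on those of its inverse. So by \eqref{eq:spotY} each spot that charges $\overline D$ has a density $\varepsilon^{-d}\Psi((y-y')/\varepsilon)$, where $\Psi$ ranges in a bounded subset of $C_c^\infty(\R^d)$. Fix a closed ball $B'\subset D$. Integrating in $x$, we see that every $g$ produced with $\varepsilon\geq1/l$ satisfies
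\[
\|g\|_{C^k(B')}\leq C_k\,l^{d+k}\qquad\text{for all }k,
\]
with $C_k$ independent of the refractor. For fixed $l$, these inequalities define a closed subset of $C^\infty(\R^d)$. It has empty interior, because a neighborhood in $C^\infty(\R^d)$ restricts only finitely many derivatives. Taking the union over $l\in\mathbb N$ completes the proof.
\end{proof}

\begin{remark}\label{rmk:loss}\rm
In contrast with the case of a point source, some light must miss the screen. Suppose that $\nu<\infty$, $\partial D$ is smooth, $\varepsilon$ is small, and all the light passing through a refractor falls on $Z(\overline D)$. Then almost every spot, including its rim, lies in $\overline D$. For a spot close to $\partial D$, consider the signed distance from $y'+\varepsilon\tilde q$ to $\partial D$, positive inside $D$, divided by $\varepsilon$. As a function of $s$ it is $C^2$ close to a nonconstant affine function. Its minimum is attained on $\partial B$, is nondegenerate there, and is nonnegative. Hence it is less than $\delta/\varepsilon$ only on a set of measure $O((\delta/\varepsilon)^{n/2})$. The energy received within distance $\delta$ of $\partial D$ is therefore $o(\delta)$ as $\delta\to0$, and the irradiance cannot be bounded below by a positive constant on $D$.
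\end{remark}

\end{document}
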